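# A one-step proof of the Hamilton–Jacobi transformation theorem for Lie groupoids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ferraro, de León, Marrero, Martín de Diego and Vaquero extended Jacobi's rule $K=H+\partial S/\partial t$ to the dual of any integrable Lie algebroid. We prove their theorem by computing one Hamiltonian vector field. The proof starts from the definitions and uses no theory of symplectic groupoids. The two main inputs of the original proof, its Fundamental Lemma and the theorem that Lagrangian bisections induce Poisson maps, follow as corollaries. The argument also applies to Lagrangian submanifolds that are not bisections.

## 1. Introduction

### 1.1 Setting

We use the sign conventions of [5]. Let $G\rightrightarrows M$ be a Lie groupoid with source $\alpha$, target $\beta$ and inversion $\iota$. The product $m(g,h)=gh$ is defined on $G_2=\{(g,h):\beta(g)=\alpha(h)\}$.

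Let $A=\ker T\alpha|_M$ be the Lie algebroid of $G$, with anchor $\rho=T\beta|_A$. Throughout, $\xi,\eta$ are sections of $A$ and $u,v$ are functions on $M$. A section $\xi$ extends to a left-invariant vector field $\overleftarrow\xi$, tangent to the $\alpha$-fibres. The field $\overrightarrow\xi=-\iota_*\overleftarrow\xi$ is right-invariant and tangent to the $\beta$-fibres. Since left translations preserve $\beta$, the definitions of the bracket and the anchor read

$$
[\overleftarrow\xi,\overleftarrow\eta]=\overleftarrow{[\xi,\eta]},
\qquad
\overleftarrow\xi(u\circ\beta)=(\rho(\xi)u)\circ\beta .
\tag{1}
$$

Write $\ell_\xi(\mu)=\langle\mu,\xi\rangle$ for $\mu\in A^*$, and regard functions on the base of a bundle as functions on the bundle. The Poisson bracket of $A^*$ is defined by

$$
\{\ell_\xi,\ell_\eta\}=-\ell_{[\xi,\eta]},
\qquad
\{u,\ell_\xi\}=\rho(\xi)u,
\qquad
\{u,v\}=0 .
\tag{2}
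$$

The canonical bracket of $T^*G$, given by $\{q^i,p_j\}=\delta^i_j$, obeys the same formulas for vector fields and functions on $G$, with $\rho=\mathrm{id}$.

To include time, put

$$
N=\mathbb R\times A^*,\qquad W=T^*(\mathbb R\times G).
$$

The bracket on $N$ is (2), with the time $t$ as a parameter. Points of $W$ are written $(t,e,p)$ with $p\in T_g^*G$, and the symplectic form is $\omega=dt\wedge de+dq^i\wedge dp_i$. On both spaces, Hamiltonian vector fields are defined by $X_Ff=\{f,F\}$. On $W$ this means $i_{X_F}\omega=dF$, and $X_e=\partial_t$.

Define $a,b:W\to N$ by $a(t,e,p)=(t,\tilde\alpha p)$ and $b(t,e,p)=(t,\tilde\beta p)$, where $\tilde\alpha p\in A^*_{\alpha(g)}$ and $\tilde\beta p\in A^*_{\beta(g)}$ are given by

$$
\langle\tilde\alpha p,\xi\rangle=\langle p,\overrightarrow\xi(g)\rangle,
\qquad
\langle\tilde\beta p,\xi\rangle=\langle p,\overleftarrow\xi(g)\rangle .
\tag{3}
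$$

These are the maps $\widetilde{\alpha_{\mathbb R}}$ and $\widetilde{\beta_{\mathbb R}}$ of [5]. A submanifold $L\subset W$ is a *bisection* if $a|_L$ and $b|_L$ are diffeomorphisms onto $N$. It then induces the diffeomorphism

$$
\Phi=a\circ(b|_L)^{-1}:N\to N .
$$

The main result of [5] is the following.

**Theorem 1** ([5, Theorem 6]). *Let $L\subset W$ be a Lagrangian bisection and let $H\in C^\infty(N)$. Then*

$$
\Phi_*(\partial_t+X_H)=\partial_t+X_K,
\qquad\text{where}\qquad
K=H\circ\Phi^{-1}+e\circ(a|_L)^{-1}.
$$

When $L$ is the graph of $dS$, we have $e=\partial S/\partial t$ on $L$, and this is Jacobi's rule.

### 1.2 Previous proofs

The case $G=Q\times Q$ is classical. Ge and Marsden [7] developed Hamilton–Jacobi theory for Lie–Poisson systems, and Ge [6] brought symplectic groupoids into the subject. The shortest earlier proof of Theorem 1 that I know is the original one in [5]. It quotes three results from the theory of Coste, Dazord and Weinstein [4]:

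* **(A)** The cotangent bundle of a Lie groupoid is a symplectic groupoid, and the Poisson structure induced on its base is the linear one.
* **(B)** In a symplectic groupoid, the source and target fibres are symplectically orthogonal, the target is Poisson, and the source is anti-Poisson.
* **(C)** A Lagrangian bisection induces a Poisson map.

It then proves a Fundamental Lemma [5, Lemma 5] in three steps. The first two treat the auxiliary Hamiltonian $H_0=-e\circ(b|_L)^{-1}$. The third uses (C) to pass from $H_0$ to $H=0$. Theorem 1 follows by using (C) again, to pass from $0$ to an arbitrary $H$.

Cosserat [3] gives another approach to Hamilton–Jacobi theory, for general Poisson manifolds. It uses variation forms of families of Lagrangian bisections and flows of invariant vector fields, and it also builds on [4]. The more recent papers [1, 2, 9] take (C) as an input.

### 1.3 What is new

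We prove the following stronger statement directly. It treats $H$ and $K$ symmetrically and involves no inverse maps.

**Theorem 2.** *Let $L\subset W$ be any Lagrangian submanifold, and let $H,K\in C^\infty(N)$. Suppose that*

$$
F=e+b^*H-a^*K
$$

*vanishes on $L$. Then $X_F$ is tangent to $L$, and*

$$
Tb\circ X_F=(\partial_t+X_H)\circ b,
\qquad
Ta\circ X_F=(\partial_t+X_K)\circ a .
\tag{4}
$$

The simplification comes from putting both Hamiltonians into $F$. The argument in [5] uses only the one-sided function $e+b^*H_0$, so it reaches a single Hamiltonian and needs (C) for all the others. With the term $-a^*K$ present, the auxiliary Hamiltonian, the Fundamental Lemma and both uses of (C) disappear. In place of (A) and (B), we need only three bracket identities, which we check from (1)–(3). The multiplication, units and inversion of $T^*G$ never appear.

The individual ingredients are classical. The bracket identities are known from [4]. The tangency of $X_F$ to a Lagrangian submanifold on which $F$ vanishes is the principle behind the method of characteristics, and it is also used in [5]. Studying a relation through differences of functions that vanish on it is the viewpoint of Weinstein's coisotropic calculus [10]. The contribution of this note is the resulting self-contained proof, which occupies Section 2.

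## 2. The proof

**Lemma.** *For all $f_1,f_2\in C^\infty(N)$,*

$$
\{b^*f_1,b^*f_2\}=b^*\{f_1,f_2\},\qquad
\{a^*f_1,a^*f_2\}=-a^*\{f_1,f_2\},\qquad
\{a^*f_1,b^*f_2\}=0 .
$$

*Proof.* At each point, every term is bilinear in $df_1$ and $df_2$. So it suffices to consider the functions $t$, $u$ and $\ell_\xi$, whose differentials span $T^*N$. If $f_1$ or $f_2$ is $t$, all terms vanish, because pullbacks by $a$ and $b$ do not depend on $e$. For the other functions, (3) gives

$$
b^*u=u\circ\beta,\qquad b^*\ell_\xi=\ell_{\overleftarrow\xi},\qquad
a^*u=u\circ\alpha,\qquad a^*\ell_\xi=\ell_{\overrightarrow\xi}.
$$

By (2), the first identity is then exactly (1). The second is

$$
[\overrightarrow\xi,\overrightarrow\eta]=-\overrightarrow{[\xi,\eta]},
\qquad
\overrightarrow\xi(u\circ\alpha)=-(\rho(\xi)u)\circ\alpha ,
$$

which is (1) transported by $\iota$. The third is

$$
\overrightarrow\xi(u\circ\beta)=0,\qquad
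\overleftarrow\eta(u\circ\alpha)=0,\qquad
[\overrightarrow\xi,\overleftarrow\eta]=0 .
$$

The first two of these equations state that the fields are tangent to the respective fibres. Consequently the commuting fields $(\overrightarrow\xi,0)$ and $(0,\overleftarrow\eta)$ on $G\times G$ are tangent to $G_2$. By right and left invariance, they are $m$-related to $\overrightarrow\xi$ and $\overleftarrow\eta$. Since $m$ is onto, $[\overrightarrow\xi,\overleftarrow\eta]=0$. ∎

*Proof of Theorem 2.* For $w\in TL$ we have $\omega(X_F,w)=dF(w)=0$. Hence, along $L$, the field $X_F$ lies in $(TL)^\omega=TL$. For $f\in C^\infty(N)$, the Lemma gives

$$
\begin{aligned}
X_F(b^*f)&=\{b^*f,\;e+b^*H-a^*K\}=b^*\big(\partial_tf+\{f,H\}\big),\\
X_F(a^*f)&=\{a^*f,\;e+b^*H-a^*K\}=a^*\big(\partial_tf+\{f,K\}\big).
\end{aligned}
$$

This is (4). ∎

*Proof of Theorem 1.* The definition of $K$ says precisely that $F=0$ on $L$. By Theorem 2, $(b|_L)^{-1}$ carries $\partial_t+X_H$ to $X_F|_L$, and $a|_L$ carries $X_F|_L$ to $\partial_t+X_K$. ∎

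The same proof covers local bisections. If $a|_L$ and $b|_L$ are diffeomorphisms onto open sets $U_a,U_b\subset N$, replace $W$ by $a^{-1}(U_a)\cap b^{-1}(U_b)$.

## 3. Consequences

Nothing in this section is needed for Theorem 1. We first recover the Fundamental Lemma of [5] and the instance of (C) used there.

**Corollary 3.** *For a Lagrangian bisection $L\subset W$, local or global,*

$$
\Phi_*\partial_t=\partial_t+X_{e\circ(a|_L)^{-1}},
$$

*and $\Phi$ is a Poisson map.*

*Proof.* The formula is Theorem 1 with $H=0$. Subtracting it from the general case gives $\Phi_*X_H=X_{H\circ\Phi^{-1}}$ for every $H$. This says that $\Phi$ is Poisson. ∎

Next we recover the Hamilton–Jacobi theorem of [5], including the form in which non-degeneracy is assumed on one side only.

**Corollary 4** ([5, Theorem 7]). *Let $H\in C^\infty(N)$ and $k\in C^\infty(\mathbb R\times M)$, and let $\hat k$ be the pullback of $k$ to $N$. Let $L\subset W$ be a Lagrangian submanifold on which*

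$$
e+b^*H=a^*\hat k .
$$

*If $L$ is a bisection, then $\Phi$ is a Poisson isomorphism and*

$$
\Phi_*(\partial_t+X_H)=\partial_t+X_{\hat k}.
$$

*If $a|_L$ is only assumed to be a local diffeomorphism, then so is $b|_L$, and the same conclusion holds for each local branch of $\Phi$.*

*Proof.* The hypothesis says that $K=\hat k$ in Theorem 1, and Corollary 3 gives the Poisson property. It remains to prove the assertion about $b|_L$. This is a known piece of linear algebra (see [8, §2]), which we include for completeness.

The maps $a$ and $b$ are submersions, because $\tilde\alpha$ and $\tilde\beta$ are fibrewise surjective vector bundle maps covering submersions. Put $d=\dim G+1$, so that $\dim N=\dim L=d$ and $\dim W=2d$. Fix $z\in L$. The vectors $X_{a^*f}(z)$, for $f\in C^\infty(N)$, form a space of dimension $d$. By the Lemma this space lies in $\ker T_zb$, so it equals $\ker T_zb$.

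Now let $w\in T_zL\cap\ker T_zb$, and write $w=X_{a^*f}(z)$. Then $df\circ T_za=\omega(w,\cdot)$ vanishes on $T_zL$. Since $T_za$ maps $T_zL$ onto $T_{a(z)}N$, we get $df=0$ at $a(z)$, and hence $w=0$. Thus $b|_L$ is a local diffeomorphism. ∎

**Remarks.**

1. The passage from $a|_L$ to $b|_L$ is only local, so the global statement needs a bisection in the two-sided sense. For example, take the pair groupoid $G=\mathbb R\times\mathbb R$, and let $L$ be the conormal bundle of $\mathbb R\times\operatorname{graph}(\arctan)$ in $\mathbb R\times G$. Then $a|_L$ is a diffeomorphism onto $N$, but $b|_L$ is not onto.

2. Theorem 2 also covers degenerate solutions, for which $\Phi$ does not exist. Take $G=Q\times Q$ and $K=0$, and let $L$ be the graph of $dS$, where $S(t,x,q)=S(t,q)$ solves $\partial_tS+H(t,q,\partial_qS)=0$. Then (4) gives the classical fact that $\partial_t+X_H$ is tangent to $\{(t,q,\partial_qS)\}$. So one statement contains the Hamilton–Jacobi theorems for both single and complete solutions.

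3. The proof of Theorem 2 uses only the three bracket identities and the tangency of $X_F$. It therefore remains valid when $T^*G$ is replaced by any Poisson manifold $\Sigma$ with an anti-Poisson map and a Poisson map whose pullback functions Poisson-commute. In that setting, $L$ may be any coisotropic submanifold of $T^*\mathbb R\times\Sigma$. Up to naming conventions, this includes the local symplectic groupoids of [3] and the realization data of [2].
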